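\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\usepackage[inner=2.6cm,outer=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Hess}{\mathsf{Hess}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dv}{\mathrm{div}}

\title{On maximal graphs over manifolds with non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the Calabi--Bernstein problem in Lorentzian products over complete manifolds $M$ with non-negative sectional curvature. In every dimension, an entire maximal graph over $M$ is either a slice or the graph of an affine function of an isometric $\R$-factor of $M$. Nothing is assumed on its growth, slope or second fundamental form. If $M$ has only non-negative Ricci curvature, we prove the same conclusion for all tangent cones at infinity, and we show that it can fail for $M$ itself in every dimension $n\geq 3$.
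\end{abstract}

\section{Introduction}

A spacelike hypersurface of a spacetime is called maximal if its mean curvature vanishes. The basic rigidity theorem for these objects is due to Calabi \cite{Calabi} for $n\le 4$ and to Cheng and Yau \cite{ChengYau} in general: the only entire maximal graphs in Minkowski space $\R^{1,n}$ are the spacelike hyperplanes. Unlike the Bernstein theorem for minimal graphs, this holds in all dimensions.

Now let $(M^n,g)$ be a complete Riemannian manifold. The graph of $u:M\to\R$ is a maximal hypersurface of the Lorentzian product $(\R\times M,-dt^2+g)$ precisely when
\begin{equation}\label{E:max}
\dv\bigg(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\bigg)=0,\qquad |\nabla u|<1 .
\end{equation}
Over the hyperbolic plane, \eqref{E:max} has non-constant entire solutions \cite{Albujer}, so rigidity can only be expected under a curvature condition. This is the Calabi--Bernstein problem in Lorentzian products.

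\medskip
\noindent\textbf{Question 1.} Let $M$ have non-negative curvature and let $u$ be a non-constant solution of \eqref{E:max} on $M$. Must $M$ split as $N\times\R$, with $u$ an affine function of the second factor?

\medskip
For $n=2$ the answer is affirmative, by work of Albujer and Al\'ias \cite{AlbujerAlias} that rests on parabolicity. To our knowledge, all results in higher dimension need a further hypothesis. Nishikawa \cite{Nishikawa} extended the argument of Cheng and Yau to complete hypersurfaces of locally symmetric spacetimes. This restriction comes from Simons' identity, which involves the derivative of the ambient curvature tensor. Li and Salavessa \cite{LiSalavessa} treated products with non-negatively curved base under an integrability condition on the second fundamental form. Other results, such as those of \cite{RRS}, assume that the base is parabolic and that $\sup|\nabla u|<1$. Our main theorem answers Question 1 with none of these hypotheses.

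\begin{thm}\label{TMain}
Let $(M^n,g)$ be a complete Riemannian manifold with $\Sec_M\ge0$, and let $u$ be a non-constant solution of \eqref{E:max} on $M$. Then $M\cong N\times\R$ and $u(y,s)=Ls+c$, for some $L\in(0,1)$ and $c\in\R$.
\end{thm}

As a consequence, every complete maximal hypersurface immersed in $\R\times M$ is totally geodesic (Remark \ref{R:param}). Under a Ricci bound alone, the splitting survives at infinity.

\begin{thm}\label{TRic}
Let $(M^n,g,p)$ be a complete pointed Riemannian manifold with $\Ric_M\ge0$. Let $u$ be a non-constant solution of \eqref{E:max} on $M$ and set $L:=\sup_M|\nabla u|\in(0,1]$. Then every blow-down $(X,p_\infty,u_\infty)$ of $(M,p,u)$ satisfies $X\cong Y\times\R$ and $u_\infty(y,s)=Ls$. In particular,
\begin{equation}\label{E:growth}
\lim_{r\to+\infty}\frac1r\sup_{B_r(p)}u=-\lim_{r\to+\infty}\frac1r\inf_{B_r(p)}u=\sup_M|\nabla u| .
\end{equation}
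\end{thm}

Thus a solution with sublinear growth on one side is constant. Theorem \ref{TRic} cannot be improved to a splitting of $M$: in Proposition \ref{P:example} we construct, for every $n\ge3$, a complete metric on $\R^n$ with $\Ric>0$ that carries a non-constant solution. So Question 1 has a positive answer for sectional curvature in all dimensions, and for Ricci curvature only when $n=2$.

For comparison, tangent cones at infinity of a manifold with $\Ric\ge0$ split in the presence of a non-constant harmonic function of linear growth \cite{CCM}. The analogue for minimal graphs of linear growth was formulated in \cite[Conjecture 3]{CGMR}; see \cite{CGMR,Ding} for proofs under an additional curvature or volume hypothesis.

\medskip
Let us describe the proof. Its scheme is borrowed from Cucinotta and Magnabosco \cite{CM}, who showed that a perimeter minimizing set splits a manifold with $\Sec\geq0$ and quadratic volume growth. They rescale the manifold together with the minimizer, show that the limit is a half space in a product, and carry the resulting line back to the manifold by triangle comparison. We do the same with the pair $(M,u)$. Since $u$ is $1$-Lipschitz, its rescalings converge to a function $u_\infty$ on a tangent cone at infinity $X$.

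In \cite{CM}, the volume hypothesis makes $X$ at most two-dimensional, and the limit can be classified. Here $X$ is arbitrary, and two new difficulties appear.

The first is to show that the slope of $u$ is still visible in the limit. The usual interior gradient estimates for \eqref{E:max}, such as \cite{BartnikSimon,Bartnik}, involve the Hessian of a cut-off function, which a Ricci bound does not control. We use instead a maximum principle for three points $x,y,z$. The function $u$ is evaluated at $x$ and $y$, and the cut-off is evaluated at a point $z$ between them. The operator in \eqref{E:max} is the Laplacian plus a \emph{non-negative} multiple of the second derivative in the direction of $\nabla u$. The Laplacian is handled by moving the three points in parallel, and the extra term by moving $x$ and $y$ while $z$ stays fixed. Only the Ricci curvature and the Laplacian of the cut-off enter. This is a variant of the doubling method of Ishii and Lions \cite{IshiiLions}; parallel displacements under a Ricci bound are used similarly in \cite{Kendall,AndrewsClutterbuck}. It produces a segment in $X$ along which $u_\infty$ has slope $L$, and we then show that there is a whole line with this property. When $L=1$, this last step is a version of the anti-peeling theorem of Bartnik and Simon \cite{BartnikSimon}.

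The second difficulty is that the blow-down may be a null hypersurface, in which case it says little about $u$. This does happen when $\Ric\geq 0$ (Remark \ref{R:variants}). When $\Sec\ge0$, triangle comparison shows that every line of $X$ comes from the Euclidean factor $\R^k$ of $M$. We can then use the Lorentz group of $\R^{1,k}$ to normalize the graph at each scale. The normalizing transformations turn out to stay bounded, and in the limiting frame the graph is a slice. For $M=\R^n$, this proves the theorem of Calabi, Cheng and Yau without Simons' identity. A different approach to that theorem through the behaviour at infinity is due to Ecker \cite{Ecker}.

\section{Preliminaries}

Throughout, $(M^n,g)$ is a smooth, connected, complete Riemannian manifold with $n\ge2$. By a \emph{solution} we mean a smooth function on the whole of $M$ satisfying \eqref{E:max}. Set
\[
\sigma(t):=\frac{t^2}{1-t^2}\qquad\text{for }t\in[0,1).
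\]
At a point where $\nabla u=|\nabla u|\,e$ with $|e|=1$, equation \eqref{E:max} reads
\begin{equation}\label{E:nondiv}
\Delta u+\sigma(|\nabla u|)\,\Hess\, u(e,e)=0 .
\end{equation}
If $u$ is a solution, so are $-u$ and $u+c$. Moreover, $u/r$ is a solution on $(M,g/r^2)$, and the norm of the gradient is unchanged by this rescaling.

We refer to \cite{BBI} for pointed Gromov--Hausdorff convergence. Let $(M_i^n,p_i)$ satisfy $\Ric\geq0$, and let $u_i:M_i\to\R$ be $1$-Lipschitz with $u_i(p_i)=0$. By Gromov's precompactness theorem and the Arzel\`a--Ascoli theorem, a subsequence of $(M_i,p_i)$ converges to a proper geodesic space $(X,\sd,p_\infty)$, and there is $u_\infty:X\to\R$ such that $u_i(x_i)\to u_\infty(x)$ whenever $x_i\to x$. In this situation we write $(M_i,p_i,u_i)\to(X,p_\infty,u_\infty)$.

\begin{definition}
Let $\Ric_M\ge0$, let $p\in M$ and let $u$ be a solution. A \emph{blow-down} of $(M,p,u)$ is a limit of
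\[
\big((M,g/r_i^2),\ p,\ (u-u(p))/r_i\big)
\]
along a sequence $r_i\uparrow+\infty$. The underlying pointed metric space is called a blow-down, or tangent cone at infinity, of $M$.
\end{definition}

A \emph{line} in a metric space is an isometric embedding of $\R$. The next statement is the splitting theorem of Cheeger and Colding \cite{ChCo}. It contains the theorem of Cheeger and Gromoll \cite{ChGr} as the case of a constant sequence.

\begin{thm}\label{T:split}
Let $X$ be a pointed Gromov--Hausdorff limit of complete $n$-manifolds with $\Ric\ge0$, and let $\gamma$ be a line in $X$. Then $X$ is isometric to a product $Y\times\R$, in such a way that $\gamma(s)=(y_0,s)$ for some $y_0\in Y$.
\end{thm}

We will combine it with an elementary observation.

\begin{lemma}\label{L:affine}
Let $Y$ be a metric space and let $v:Y\times\R\to\R$ be $L$-Lipschitz. If $v(y_0,s)=Ls+c$ for some $y_0$ and all $s$, then $v(y,s)=Ls+c$ for all $(y,s)$.
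\end{lemma}

\begin{proof}
For every $t\in\R$ we have $|v(y,s)-Lt-c|\le L\sqrt{\sd(y,y_0)^2+(s-t)^2}$. Letting $t\to-\infty$ gives $v(y,s)\le Ls+c$, and letting $t\to+\infty$ gives the opposite inequality.
\end{proof}

Suppose that $M=\R^k\times N$. The spacetime $\R\times M$ is then $\R^{1,k}\times N$. The group $O^+(1,k)$ of linear isometries of $\R^{1,k}$ that preserve the time orientation acts isometrically on it through the first factor.

\begin{lemma}\label{L:boost}
Let $u$ be a solution on $\R^k\times N$ with graph $\Sigma$, and let $\Lambda\in O^+(1,k)$. Then $\Lambda(\Sigma)$ is the graph of a solution $u^\Lambda$ on $\R^k\times N$.
\end{lemma}

\begin{proof}
Write $\Lambda^{-1}\partial_t=(\tau,\xi)\in\R\times\R^k$, so that $\tau>|\xi|$. Along any straight line with this velocity, the derivative of $t-u(x,y)$ is at least $\tau-|\xi|>0$. Hence the line meets $\Sigma$ exactly once, and transversally. It follows that $\Lambda(\Sigma)$ is the graph of a smooth function on $M$. It is spacelike and maximal because $\Lambda$ is an isometry.
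\end{proof}

Our remaining tools are two comparison lemmas. The first is the three-point maximum principle described in the introduction.

\begin{lemma}\label{L:three}
Let $\Ric_M\ge0$, let $u$ be a solution and let $o\in M$. Given a smooth function $\omega=\omega(a,b,q)$ on $\R^3$, set
\[
\Phi(x,y,z):=u(x)-u(y)-\omega\big(\sd(x,z),\,\sd(y,z),\,\tfrac12\sd(o,z)^2\big).
\]
Suppose that $\Phi$ has a local maximum at $(x,y,z)$, with $x\neq z$ and $y\ne z$. Suppose also that $\omega_a,\omega_b,\omega_q>0$ at the corresponding point $(a,b,q)$. Then, at that point, $\omega_a,\omega_b<1$ and
\begin{equation}\label{E:three}
\sigma(\omega_a)\,\omega_{aa}+\sigma(\omega_b)\,\omega_{bb}+2q\,\omega_{qq}+n\,\omega_q\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
Near $(a,b,q)$, the function $\omega$ is increasing in each variable. Therefore the local maximum persists if any of the three arguments of $\omega$ is replaced by an upper bound that is an equality at $(x,y,z)$. Let $\alpha:[0,a]\to M$ and $\beta:[0,b]\to M$ be unit speed minimizing geodesics from $z$ to $x$ and from $z$ to $y$.

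First we move $x$ alone. For $a'<a$ close to $a$, the function $a'+\sd(\cdot,\alpha(a'))$ is smooth near $x$ and touches $\sd(\cdot,z)$ from above at $x$. Hence $\nabla u(x)=\omega_a\,\alpha'(a)$, and in particular $\omega_a<1$. Extending $\alpha$ beyond $x$ and using $\sd(\alpha(a+t),z)\le a+t$, we also get $\Hess\, u(\alpha'(a),\alpha'(a))\le\omega_{aa}$. The same argument applies to $-u$ at $y$. By \eqref{E:nondiv},
\begin{equation}\label{E:radial}
\Delta u(x)\ge-\sigma(\omega_a)\,\omega_{aa},\qquad -\Delta u(y)\ge-\sigma(\omega_b)\,\omega_{bb}.
\end{equation}

Next we move the three points together. Let $V_1,\dots,V_n$ be an orthonormal basis of $T_zM$. Extend it by parallel transport along $\alpha$, along $\beta$, and along a constant speed minimizing geodesic $\gamma:[0,1]\to M$ from $o$ to $z$. Let $a_j(t)$ be the length of the curve $\tau\mapsto\exp_{\alpha(\tau)}(tV_j(\tau))$, and define $b_j(t)$ in the same way from $\beta$. By the first and second variation formulas,
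\[
a_j'(0)=b_j'(0)=0,\qquad \sum_ja_j''(0)=-\int_0^a\Ric(\alpha',\alpha')\le0,\qquad\sum_jb_j''(0)\le0 .
\]
Let $q_j(t)$ be the energy $\frac12\int_0^1|c'|^2$ of the curve $c(\tau)=\exp_{\gamma(\tau)}(t\tau V_j(\tau))$, which starts at $o$. Then $q_j(0)=q$ and
\[
\sum_jq_j'(0)^2=|\gamma'(1)|^2=2q,\qquad \sum_jq_j''(0)=n-\int_0^1\tau^2\,\Ric(\gamma',\gamma')\,d\tau\le n .
\]
The functions $a_j,b_j,q_j$ bound from above the three arguments of $\omega$ at the displaced points. Hence
\[
t\mapsto u(\exp_x(tV_j))-u(\exp_y(tV_j))-\omega(a_j(t),b_j(t),q_j(t))
\]
has a local maximum at $t=0$. Summing the second derivatives over $j$, we find
\[
\Delta u(x)-\Delta u(y)\le 2q\,\omega_{qq}+n\,\omega_q .
\]
Together with \eqref{E:radial}, this gives \eqref{E:three}.
\end{proof}

The second lemma is a comparison with radial barriers like those of \cite{BartnikSimon}. For $Q>0$, define
\[
\varphi_Q(t):=\int_0^t\big(1+\tau^{2n}/Q^2\big)^{-1/2}\,d\tau .
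\]
For every $t>0$ we have $\varphi_Q(t)<t$, and $\varphi_Q(t)\to t$ as $Q\to+\infty$.

\begin{lemma}\label{L:barrier}
Let $\Ric_M\ge0$, let $u$ be a solution and let $z\in M$. If $u-u(z)\le\varphi_Q(r)$ on $\bar B_r(z)$, then $u-u(z)\le\varphi_Q(\sd(\cdot,z))$ on $\bar B_r(z)$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_Q$. Differentiating the identity $\varphi'/\sqrt{1-\varphi'^2}=Qt^{-n}$ gives $\varphi''/(1-\varphi'^2)=-n\varphi'/t$.

If the conclusion fails, then $u-\varphi(\sd(\cdot,z))$ has a local maximum at a point $x$ with $t:=\sd(x,z)\in(0,r)$. As in the previous proof, $\nabla u(x)=\varphi'(t)e$ for a unit vector $e$, and $\Hess\,u(e,e)\le\varphi''(t)$. The Laplacian comparison theorem, in the sense of barriers, gives $\Delta u(x)\le\varphi''(t)+(n-1)\varphi'(t)/t$. By \eqref{E:nondiv},
\[
0\le\frac{\varphi''}{1-\varphi'^2}+(n-1)\frac{\varphi'}{t}=-\frac{\varphi'}{t}<0,
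\]
which is impossible.
\end{proof}

\section{Main result}

We begin with a gradient estimate. It says that if the slope of a solution is almost maximal at one point, then it is almost maximal between two points at unit distance.

\begin{proposition}\label{P:slope}
Let $\Ric_M\ge0$, let $L\in(0,1]$ and let $u$ be a solution with $|\nabla u|\le L$ on $M$. For $o\in M$, set
\[
\delta:=L-\max\{u(x)-u(y)\ :\ x,y\in\bar B_2(o),\ \sd(x,y)\le1\}\in[0,L].
\]
Then $\delta\le C\,(L-|\nabla u|(o))$, where $C$ depends only on $n$ and $L$.
\end{proposition}

\begin{proof}
We may assume $\delta>0$. Set
\[
A:=10n/L^2\ge20,\qquad K:=4A,\qquad B:=8A^2,\qquad F(a,b):=e^{A(a+b)}(1+Bab)-1 .
\]
On the triangle $\{a,b\ge0,\ a+b\le1\}$ we have
\begin{equation}\label{E:F}
F_{aa}\ge A^2F,\qquad F_{bb}\ge A^2F,\qquad F\le(1+B)e^A(a+b)\le e^{K/2}(a+b).
\end{equation}
Let $C$ be twice the maximum of $F$, $F_a$ and $F_b$ on this triangle, and put $\varepsilon:=\delta/C$. Define
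\[
\omega(a,b,q):=L(a+b)-\varepsilon\big(e^{-Kq}F(a,b)-(a+b)\big).
\]
On the triangle, and for $q\geq0$, we have $\omega_a,\omega_b\ge L-\delta/2\ge L/2$. Let $\Phi$ be the function of Lemma \ref{L:three}, restricted to the compact set
\[
\mathcal D:=\{(x,y,z)\ :\ \sd(o,z)\le1,\ \sd(x,z)+\sd(y,z)\le1\}.
\]

We claim that $\Phi\le0$ on $\mathcal D$. Suppose instead that $\Phi$ has a positive maximum at $(x,y,z)$, and let $(a,b,q)$ be the corresponding arguments of $\omega$. Clearly $a+b>0$. We rule out the remaining possibilities in turn.

\medskip
\textbf{Case 1}: $\sd(o,z)=1$ or $a+b=1$.

\medskip\noindent
If $\sd(o,z)=1$, then $q=1/2$, so $\omega\ge L(a+b)\ge u(x)-u(y)$ by \eqref{E:F}. If $a+b=1$, then $\omega\ge L-\delta/2\geq u(x)-u(y)$ by the definition of $\delta$. In both cases $\Phi(x,y,z)\le0$.

\medskip
\textbf{Case 2}: $\sd(o,z)<1$, $a+b<1$ and $ab=0$.

\medskip\noindent
Since $\omega$ is symmetric in $a$ and $b$, it is enough to treat $a=0<b$. Move $z$ a small distance $t$ towards $y$ along a minimizing geodesic, keeping $x$ and $y$ fixed. The triple stays in $\mathcal D$, the pair $(a,b)$ becomes $(t,b-t)$, and $q$ grows by at most $t$. Hence $\Phi$ grows by at least
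\[
\varepsilon e^{-Kq}\big(e^{-Kt}F(t,b-t)-F(0,b)\big).
\]
The derivative at $t=0$ of the expression in brackets is
\[
Bb\,e^{Ab}-K(e^{Ab}-1)\ge(B-KA)\,b\,e^{Ab}>0 .
\]
This contradicts maximality.

\medskip
\textbf{Case 3}: $\sd(o,z)<1$, $a+b<1$ and $a,b>0$.

\medskip\noindent
Here $\omega_q=\varepsilon Ke^{-Kq}F>0$, so Lemma \ref{L:three} applies. We have $\omega_{qq}<0$ and $\sigma(\omega_a),\sigma(\omega_b)\ge L^2/4$. By \eqref{E:F}, the left-hand side of \eqref{E:three} is at most
\[
\varepsilon e^{-Kq}F\,\big(-\tfrac12L^2A^2+4nA\big)=-\varepsilon e^{-Kq}F\,nA<0,
\]
a contradiction.

\medskip
The claim is proved. Taking $y=z=o$ and letting $x\to o$, we obtain
\[
|\nabla u|(o)\le\omega_a(0,0,0)=L-\varepsilon(A-1)\le L-\delta/C .\qedhere
\]
\end{proof}

Both main theorems will be deduced from the following statement about limits of solutions.

\begin{proposition}\label{P:line}
Let $L\in(0,1]$. Let $u_i$ be solutions on manifolds $M_i^n$ with $\Ric_{M_i}\ge0$, such that $|\nabla u_i|\le L$ and
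\[
(M_i,p_i,u_i)\to(X,p_\infty,u_\infty).
\]
Suppose that there are points $o_i\in M_i$, at bounded distance from $p_i$, with $|\nabla u_i|(o_i)\to L$. Then there is a line $\gamma$ in $X$ such that $u_\infty(\gamma(s))=Ls+c$ for all $s\in\R$ and some constant $c$.
\end{proposition}

\begin{proof}
The function $u_\infty$ is $L$-Lipschitz. For $a,b>0$ and $z\in X$, set
\[
\Psi(a,b,z):=L(a+b)-\max_{\bar B_a(z)}u_\infty+\min_{\bar B_b(z)}u_\infty\ \ge0 .
\]
Since $X$ is geodesic, $\Psi$ is continuous. It vanishes at $(a,b,z)$ if and only if there are $x,y\in X$ such that
\begin{equation}\label{E:zero}
\sd(x,z)=a,\qquad\sd(y,z)=b,\qquad u_\infty(x)-u_\infty(y)=L(a+b).
\end{equation}
In that case $u_\infty$ has slope $L$ along a minimizing geodesic from $y$ to $x$ through $z$. It is therefore enough to find $z$ such that $\Psi(r,r,z)=0$ for all $r\ge1$. Indeed, as $r\to+\infty$, a subsequence of the corresponding geodesics converges to the required line.

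\medskip
\textbf{Step 1}: There is $\bar z\in X$ with $\Psi(1/2,1/2,\bar z)=0$.

\medskip\noindent
By Proposition \ref{P:slope}, there are $x_i,y_i\in\bar B_2(o_i)$ with $\sd(x_i,y_i)\le1$ and $u_i(x_i)-u_i(y_i)\to L$. Along a subsequence, they converge to points $\bar x,\bar y\in X$ with $u_\infty(\bar x)-u_\infty(\bar y)=L$ and, necessarily, $\sd(\bar x,\bar y)=1$. We take for $\bar z$ a midpoint of $\bar x$ and $\bar y$.

\medskip
\textbf{Step 2}: If $L=1$, then $\Psi(r,r,\bar z)=0$ for every $r\ge1$.

\medskip\noindent
Suppose that $\max_{\bar B_r(\bar z)}u_\infty-u_\infty(\bar z)<r$. Choose $Q$ so large that this quantity is smaller than $\varphi_Q(r)$, and choose $z_i\to\bar z$. For large $i$, Lemma \ref{L:barrier} applies to $u_i$ on $\bar B_r(z_i)$. Passing to the limit, we get
\[
\tfrac12=u_\infty(\bar x)-u_\infty(\bar z)\le\varphi_Q(\tfrac12)<\tfrac12,
\]
which is absurd. Hence $\max_{\bar B_r(\bar z)}u_\infty=u_\infty(\bar z)+r$. The same argument for $-u_i$ and $\bar y$ gives $\min_{\bar B_r(\bar z)}u_\infty=u_\infty(\bar z)-r$.

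\medskip
\textbf{Step 3}: If $L<1$, then $\Psi\equiv0$.

\medskip\noindent
We adapt the proof of Hopf's strong maximum principle. Equip the connected space $(0,\infty)^2\times X$ with the product distance. The set $Z:=\{\Psi=0\}$ is closed, and it is non-empty by Step 1. Suppose that $Z$ is not the whole space. Close to a boundary point of $Z$, we can find $P_0=(a_0,b_0,z_0)\notin Z$ whose distance $r$ from $Z$ satisfies $2r<\min\{a_0,b_0\}$. Let $P_1\in Z$ be at distance $r$ from $P_0$.

Set $\sigma_0:=\min\{1,\sigma(L/2)\}$ and $\sigma_1:=\sigma((1+L)/2)$. Fix $K>0$ such that $K\sigma_0r^2>4\sigma_1+2n$, and define
\[
S(a,b,q):=(a-a_0)^2+(b-b_0)^2+2q,\qquad \omega(a,b,q):=L(a+b)-\varepsilon\big(e^{-KS}-e^{-Kr^2}\big).
\]
We choose $\varepsilon>0$ so small that the following two conditions hold.
\begin{itemize}
\item[(i)] $\Psi\ge2\varepsilon$ on the sphere of radius $r/2$ centred at $P_0$. This is possible because the sphere is compact and disjoint from $Z$.
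\item[(ii)] $L/2\le\omega_a,\omega_b\le(1+L)/2$ whenever $q\geq0$ and $S\le4r^2$.
\end{itemize}

Choose $z_{0,i}\to z_0$. Let $\Phi_i$ be the function of Lemma \ref{L:three} associated with $u_i$, $\omega$ and $o=z_{0,i}$. We regard $S$ as a function of $(x,y,z)\in M_i^3$ in the same way as $\omega$, and we restrict $\Phi_i$ to the compact set
\[
\mathcal A_i:=\{r^2/4\le S\le4r^2\}.
\]
On $\mathcal A_i$ we have $x\ne z$ and $y\ne z$.

Consider a convergent sequence of triples in $\mathcal A_i$ with limit $(x,y,z)$, and let $P:=(\sd(x,z),\sd(y,z),z)$. Then $S$ converges to $\sd(P,P_0)^2$, and
\[
\lim_i\Phi_i\le-\Psi(P)+\varepsilon\big(e^{-K\sd(P,P_0)^2}-e^{-Kr^2}\big).
\]
If $\sd(P,P_0)=r/2$, the right-hand side is at most $-\varepsilon$ by (i). If $\sd(P,P_0)=2r$, it is at most $\varepsilon(e^{-4Kr^2}-e^{-Kr^2})<0$. So, for large $i$, the function $\Phi_i$ is bounded above by a fixed negative constant on $\{S=r^2/4\}\cup\{S=4r^2\}$. On the other hand, we can approximate a triple that satisfies \eqref{E:zero} at $P_1$. This gives points of $\mathcal A_i$ at which $\Phi_i\to0$.

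It follows that, for large $i$, the maximum of $\Phi_i$ on $\mathcal A_i$ is attained where $r^2/4<S<4r^2$. There $\omega_q=2\varepsilon Ke^{-KS}>0$, so Lemma \ref{L:three} applies. By (ii), the left-hand side of \eqref{E:three} equals
\begin{align*}
&-\varepsilon e^{-KS}\Big(\sigma(\omega_a)\big(4K^2(a-a_0)^2-2K\big)+\sigma(\omega_b)\big(4K^2(b-b_0)^2-2K\big)+8K^2q-2nK\Big)\\
&\qquad\le-\varepsilon Ke^{-KS}\big(4K\sigma_0S-4\sigma_1-2n\big)<0 .
\end{align*}
This contradiction proves Step 3, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TRic}]
Let the blow-down be taken along $r_i\uparrow+\infty$. Choose $o_i\in B_{r_i}(p)$ with $|\nabla u|(o_i)\to L$. Proposition \ref{P:line} applies to the rescaled solutions and gives a line along which $u_\infty$ has slope $L$. By Theorem \ref{T:split} and Lemma \ref{L:affine}, $X\cong Y\times\R$ and $u_\infty(y,s)=Ls$, after a translation of $s$.

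Since $u_\infty(p_\infty)=0$, the maximum and the minimum of $u_\infty$ on $\bar B_1(p_\infty)$ are $L$ and $-L$. Every sequence of radii tending to infinity has a subsequence that defines a blow-down, so \eqref{E:growth} follows.
\end{proof}

We now show that $M$ itself need not split. For harmonic functions and for minimal graphs, examples with $n\ge4$ are given by the warped products in \cite{KasueWashio} and \cite[Proposition 9]{CGMR}. To reach dimension three, we let the warping depend on all the variables.

\begin{proposition}\label{P:example}
For every $n\ge3$ and $L\in(0,1)$, there is a complete metric on $\R^n$ with $\Ric>0$ that carries a non-constant solution with $|\nabla u|\le L$.
\end{proposition}

\begin{proof}
Let $N$ be $\R^{n-1}$ with the metric $g_N=dr^2+\psi(r)^2g_{S^{n-2}}$, where $\psi(r)=r(1+r^2)^{-1/4}$. We compute
\[
0<\psi'\le1,\qquad-\frac{\psi''}{\psi}=\frac{6+r^2}{4(1+r^2)^2},\qquad\frac{2r\psi'}{\psi}=\frac{2+r^2}{1+r^2}\in[1,2].
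\]
Hence $\Ric_N\ge\frac1{4(1+r^2)}g_N$, the Hessian of $r^2$ is bounded, and $\Delta_Nr^2\ge n\ge3$.

On $N\times\R$, with the metric $g_0=g_N+ds^2$, define
\[
\kappa:=1-L^2,\qquad W:=1+r^2+\kappa s^2,\qquad h:=W^{-1/8},\qquad D:=W^{-9/8}.
\]
Below, $C$ denotes constants that depend only on $n$ and $L$. We have $|\nabla^2h|+|\nabla h|^2\le CD$. Since $\Delta_NW+\kappa^{-1}W_{ss}\ge5$ and $|\nabla_NW|^2+\kappa^{-1}W_s^2\le4W$, we also have
\begin{equation}\label{E:super}
\Delta_Nh+\kappa^{-1}h_{ss}\le\tfrac18\big(-5+\tfrac92\big)D=-\tfrac1{16}D .
\end{equation}

For small $\varepsilon>0$, set
\[
f:=1+\varepsilon h,\qquad g:=\Big(\frac{f^2-L^2}{\kappa}\Big)^{\frac1{n-1}}g_N+f^2\,ds^2,\qquad u:=Ls .
\]
The metric $g$ is complete because $g\ge g_0$, and $|\nabla u|_g=L/f\le L$. The volume density of $g$ with respect to $g_0$ is $f\sqrt{(f^2-L^2)/\kappa}$, while
\[
\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=\frac{L}{f\sqrt{f^2-L^2}}\,\partial_s .
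\]
The product of the density and this vector field is a constant multiple of $\partial_s$. So $u$ solves \eqref{E:max}.

It remains to check that $\Ric_g>0$. The derivative of $g$ with respect to $\varepsilon$ at $\varepsilon=0$ is
\[
\dot g=\frac{2h}{(n-1)\kappa}\,g_N+2h\,ds^2 .
\]
The tensors $g_N$ and $ds^2$ are $g_0$-parallel. Expressing the Ricci tensor through the difference of the Levi-Civita connections, we get
\[
|\Ric_g-\Ric_{g_0}-\varepsilon\,\mathcal R|\le C\varepsilon^2D,\qquad
\mathcal R_{ij}:=\tfrac12\big(\nabla^l\nabla_i\dot g_{jl}+\nabla^l\nabla_j\dot g_{il}-\Delta \dot g_{ij}-\nabla_i\nabla_j\mathrm{tr}\,\dot g\big),
\]
where norms and derivatives refer to $g_0$. Here $|\mathcal R|\le CD$ and, by \eqref{E:super},
\[
\mathcal R(\partial_s,\partial_s)=-\Delta_Nh-\kappa^{-1}h_{ss}\ge D/16 .
\]
Note that $D\le(1+r^2)^{-1}$. Therefore, for a vector $V+\lambda\partial_s$ with $V$ tangent to $N$,
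\[
\Ric_g(V+\lambda\partial_s,V+\lambda\partial_s)\ge D\Big(\big(\tfrac14-C\varepsilon\big)|V|^2-C\varepsilon|\lambda||V|+\big(\tfrac{\varepsilon}{16}-C\varepsilon^2\big)\lambda^2\Big).
\]
This quadratic form is positive definite when $\varepsilon$ is small.
\end{proof}

\begin{remark}\label{R:variants}
The value $L=1$ does occur in Theorem \ref{TRic}. For $n\ge5$, take $N$ as above, $f=1+\varepsilon(1+r^2)^{-1/8}$ and $g=g_N+f^2ds^2$. Since $\Delta_Nr^2\ge5$, we have $\Delta_Nf<0$, and $\Ric_g>0$ for small $\varepsilon$. The function $u=s$ is a solution with $|\nabla u|=1/f$, so $\sup|\nabla u|=1$.

We also note that replacing $L^2$ by $-L^2$ in the definitions of $\kappa$ and $g$ in Proposition \ref{P:example} makes $u=Ls$ a solution of the Riemannian minimal surface equation. This gives a non-constant entire minimal graph with bounded gradient over a $3$-manifold with $\Ric>0$, a dimension not covered by \cite[Proposition 9]{CGMR}.
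\end{remark}

We turn to Theorem \ref{TMain}. The next lemma is the only place where sectional curvature is used. Its proof is the triangle comparison argument that concludes \cite{CM}, which in turn follows \cite{ABFP}.

\begin{lemma}\label{L:noline}
Let $N$ be a complete manifold with $\Sec_N\ge0$. If a blow-down of $N$ contains a line, then so does $N$.
\end{lemma}

\begin{proof}
Let the blow-down be taken along $r_i\uparrow+\infty$, with base point $p\in N$. By Theorem \ref{T:split}, it contains a line through its base point. So there are $x_i,y_i\in N$ such that, writing $a_i:=\sd(p,x_i)$ and $b_i:=\sd(p,y_i)$,
\[
a_i/r_i\to1,\qquad b_i/r_i\to1,\qquad\sd(x_i,y_i)/r_i\to2 .
\]
Let $\alpha_i$ and $\beta_i$ be unit speed minimizing geodesics from $p$ to $x_i$ and to $y_i$. Along a subsequence, they converge to rays $\alpha$ and $\beta$. By Toponogov's theorem,
\[
\sd(\alpha_i(\lambda a_i),\beta_i(\lambda b_i))\ge\lambda\,\sd(x_i,y_i)\qquad\text{for }\lambda\in[0,1].
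\]
Taking $\lambda=t/r_i$ and passing to the limit, we get $\sd(\alpha(t),\beta(t))\ge2t$ for every $t>0$. Hence $\alpha$ and $\beta$ form a line.
\end{proof}

The following lemma provides a Lorentz frame adapted to a given scale. We denote by $e_1,\dots,e_k$ the standard basis of $\R^k$.

\begin{lemma}\label{L:frame}
Let $u$ be a solution on $\R^k\times N$ with $u(0,y_0)=0$. For every $r>0$, there is $\Lambda\in O^+(1,k)$ such that
\[
u^\Lambda(0,y_0)=u^\Lambda(re_1,y_0)=\dots=u^\Lambda(re_k,y_0)=0 .
\]
\end{lemma}

\begin{proof}
Let $\Sigma_0\subset\R^{1,k}$ be the graph of $u(\cdot,y_0)$, which contains the origin. It suffices to find pairwise orthogonal vectors $P_1,\dots,P_k\in\Sigma_0$ with $\langle P_j,P_j\rangle=r^2$ for the Minkowski product. We can then take $\Lambda$ with $\Lambda P_j=(0,re_j)$.

Suppose that $P_1,\dots,P_{j-1}$ have been found, with $j\le k$. Their orthogonal complement is Lorentzian and has dimension at least $2$, so it contains a timelike plane $\Pi$. Apply Lemma \ref{L:boost} to a transformation that sends $\Pi$ to the span of $\partial_t$ and $e_1$. In the new coordinates, $\Sigma_0\cap\Pi$ is the graph of a function $f:\R\to\R$ with $f(0)=0$ and $|f'|<1$. The squared norm of the point $(f(s),s)$ is $(s-f(s))(s+f(s))$. For $s>0$, both factors are positive and increasing, and their sum is $2s$. The product therefore takes all positive values, and we obtain $P_j$.
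\end{proof}

The rigidity statement that we actually prove requires only a Ricci bound.

\begin{proposition}\label{P:rigid}
Let $M=\R^k\times N$ with $k\ge0$ and $\Ric_N\ge0$. Suppose that some blow-down of $N$ contains no line. Then every solution on $M$ has the form $u(x,y)=\langle\xi,x\rangle+c$, with $\xi\in\R^k$, $|\xi|<1$ and $c\in\R$.
\end{proposition}

\begin{proof}
Fix $p=(0,y_0)\in M$ and assume that $u(p)=0$. Let $r_i\uparrow+\infty$ be such that $(N,g_N/r_i^2,y_0)$ converges to a space $(X_N,y_\infty)$ without lines. Then $(M,g/r_i^2,p)$ converges to $X:=\R^k\times X_N$.

\medskip
\textbf{Step 1}: Let $L>0$ and let $v:X\to\R$ be $L$-Lipschitz, with $v(0,y_\infty)=v(e_j,y_\infty)$ for $j=1,\dots,k$. Then there is no line along which $v$ has slope $L$.

\medskip\noindent
The components of a line in a metric product are minimizing geodesics of constant speed. As $X_N$ contains no line, every line in $X$ has the form $s\mapsto(x_1+s\theta,y_1)$, with $\theta\in\R^k$ a unit vector. If $v$ has slope $L$ along it, Lemma \ref{L:affine} gives $v(x,y)=L\langle\theta,x\rangle+c$. The hypothesis on $v$ then forces $\theta=0$, a contradiction.

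\medskip
\textbf{Step 2}: Let $\Lambda_i$ be given by Lemma \ref{L:frame} with $r=r_i$. Then $(\Lambda_i)$ is precompact in $O^+(1,k)$.

\medskip\noindent
The functions $u_i:=u^{\Lambda_i}/r_i$ are solutions on $(M,g/r_i^2)$. Every subsequential limit of them vanishes at $(0,y_\infty)$ and at the points $(e_j,y_\infty)$. Suppose that $|\nabla u_i|(p)\to1$ along a subsequence. Then Proposition \ref{P:line}, with $L=1$, gives a line along which such a limit has slope $1$. This contradicts Step 1. Hence
\[
\sup_i|\nabla u^{\Lambda_i}|(p)<1 .
\]

Let $(\nu_0,\nu_N)\in\R^{1,k}\times T_{y_0}N$ be the future unit normal to the graph of $u$ over $p$. The vector $\nu_0$ is timelike. The future unit normal to the graph of $u^{\Lambda_i}$ over $p$ is $(\Lambda_i\nu_0,\nu_N)$, and its time component is
\[
\big(1-|\nabla u^{\Lambda_i}|^2(p)\big)^{-1/2}=-\langle\nu_0,\Lambda_i^{-1}\partial_t\rangle .
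\]
This quantity is bounded, so the future unit timelike vectors $\Lambda_i^{-1}\partial_t$ lie in a compact set. The stabilizer of $\partial_t$ is the compact group $O(k)$, and Step 2 follows.

\medskip
\textbf{Step 3}: If $\Lambda$ is a limit point of $(\Lambda_i)$, then $u^\Lambda\equiv0$.

\medskip\noindent
Pass to a subsequence along which $\Lambda_i\to\Lambda$. The graph of $u^\Lambda(\cdot,y_0)$ contains the origin and the points
\[
\Lambda\Lambda_i^{-1}(0,r_ie_j)=r_i\big((0,e_j)+o(1)\big),\qquad j=1,\dots,k .
\]
Hence any blow-down $v$ of $u^\Lambda$ along a subsequence of $(r_i)$ vanishes at $(0,y_\infty)$ and at the points $(e_j,y_\infty)$. Suppose that $L:=\sup_M|\nabla u^\Lambda|>0$. Then $v$ is $L$-Lipschitz and, by Theorem \ref{TRic}, it has slope $L$ along a line. This again contradicts Step 1. So $u^\Lambda$ is constant, and it vanishes at $p$.

\medskip
We conclude that the graph of $u$ is $\Lambda^{-1}(\{t=0\})\times N$. Its first factor is a spacelike hyperplane of $\R^{1,k}$, which proves the statement.
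\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
Applying the Cheeger--Gromoll theorem repeatedly, we write $M=\R^k\times N'$, where $\Sec_{N'}\ge0$ and $N'$ contains no line. By Lemma \ref{L:noline}, no blow-down of $N'$ contains a line. Proposition \ref{P:rigid} gives $u(x,y)=\langle\xi,x\rangle+c$ with $|\xi|<1$, and $\xi\ne0$ because $u$ is not constant. The theorem follows with $L:=|\xi|$, $s:=\langle\xi,x\rangle/|\xi|$ and $N:=\xi^\perp\times N'$.
\end{proof}

\begin{remark}\label{R:param}
Let $\Sec_M\ge0$, and let $\Sigma$ be a connected maximal hypersurface immersed in $\R\times M$, complete in the induced metric $g_\Sigma$. The projection $\pi:\Sigma\to M$ is a local diffeomorphism and $\pi^*g=g_\Sigma+dt^2\ge g_\Sigma$. Hence $(\Sigma,\pi^*g)$ is complete and has non-negative sectional curvature, and the height function $t$ solves \eqref{E:max} on it. By Theorem \ref{TMain}, the Hessian of $t$ with respect to $\pi^*g$ vanishes. This means that $\Sigma$ is totally geodesic.
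\end{remark}

\end{document}
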